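\documentclass[reqno,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\lip}{{\rm lip}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\LIP}{{\rm LIP}}
\newcommand{\D}{\mathcal D}
\newcommand{\sfv}{{\sf v}}
\newcommand{\TGH}{T_{\rm GH}\X}
\newcommand{\fr}{\hfill$\blacksquare$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the equivalence of two tangent bundles on strongly rectifiable PI spaces}
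\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Gigli and Pasqualetto: the tangent module of a strongly $\mm$-rectifiable PI space is isometrically isomorphic to the module of $L^2$-sections of its Gromov-Hausdorff tangent bundle.

The isomorphism is given by an explicit formula in a single atlas. Besides classical real analysis and the basic properties of the objects in the statement, we use only the density in energy of Lipschitz functions. Cheeger's identity $|{\rm D}f|=\lip(f)$ and the density in norm of Lipschitz functions, on which the original proof relies, come out as by-products for these spaces.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A vector field on a metric measure space $(\X,\sfd,\mm)$ can be understood in two ways. It may be an object that differentiates Sobolev functions, that is, an element of Gigli's tangent module $L^2(T\X)$ \cite{Gigli}. Or it may be a measurable choice of a vector in the blow-up of $\X$ at each point, that is, a section of the Gromov-Hausdorff tangent bundle $\TGH$.

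Gigli and Pasqualetto \cite[Theorem 5.1]{GPv1} proved that the two descriptions agree on PI spaces that are \emph{strongly $\mm$-rectifiable}. These are spaces covered, up to a null set, by Euclidean charts that have distortion as close to $1$ as we wish and send $\mm$ to absolutely continuous measures. Their conclusion is that there is an isomorphism of modules
\[
\mathscr I:L^2(T\X)\longrightarrow L^2(\TGH)\qquad\text{with}\qquad|\mathscr I(\sfv)|=|\sfv|\quad\mm\text{-a.e.}
\]
The aim of this note is to give a simpler proof of this statement, which is Theorem \ref{thm:main} below.

\bigskip

The original proof develops pullbacks and differentials for maps defined on Borel sets. It then aligns a sequence of better and better atlases by rotating pieces of their charts, and obtains $\mathscr I$ and its inverse as limits of operators. It quotes Cheeger's theorem that $|{\rm D}f|=\lip(f)$ on PI spaces \cite{Cheeger} and the density in norm of Lipschitz functions \cite{ACD}.

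The most direct later treatment that we know, and the closest to ours, is by Ikonen, Pasqualetto and Soultanis \cite{IPS}. They build a concrete cotangent module whose fibres carry varying norms and map it to the abstract one. By weak compactness and closedness of the differential they show that this map is a submetry, so that its adjoint is an isometric embedding \cite[Theorem 1.2]{IPS}. The embedding is onto if $\lip(f)$ is controlled by $|{\rm D}f|$ \cite[Theorem 1.3]{IPS}. This control has to be supplied by Cheeger's theorem or by a separate argument; see \cite[Proposition 5.1]{IPS} and the recent \cite[Theorem 2.9]{BG}. A further result \cite[Theorem 1.6]{IPS} identifies the concrete tangent module with $L^2(\TGH)$. Both \cite{IPS} and the journal version \cite{GP} of \cite{GPv1} also give embeddings for spaces without a Poincar\'e inequality, which we do not discuss.

\bigskip

We work in the Hilbert space $L^2(\TGH)$ from the start and check that it satisfies the definition of the cotangent module. There are three steps.
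\begin{itemize}
\item[i)] In a fixed chart $\varphi$, the function $a\mapsto\lip(a\cdot\varphi)(x)^2$ is a limit of quadratic forms, hence equals $|S(x)a|^2$ for a matrix $S(x)$. Multiplying the coordinate gradient by $S$ gives a linear operator $\nabla$ on Lipschitz functions with $|\nabla f|=\lip(f)$.
\item[ii)] One application of the Poincar\'e inequality at a Lebesgue point shows that $\nabla$ is closable.
\item[iii)] By the parallelogram law, a Lipschitz approximation in energy of a Sobolev function $f$ has convergent gradients. So the closure of $\nabla$ is defined at $f$, and $|\nabla f|=|{\rm D}f|$.
\end{itemize}
The Riesz representation theorem then gives $\mathscr I$, and on the domain of $\varphi$ we have
\[
\mathscr I(\sfv)=S^{-1}\big(\d\varphi^1(\sfv),\ldots,\d\varphi^k(\sfv)\big).
\]
We need no transition maps, aligned atlases, pullbacks, submetries, weak compactness or structure theory of modules, and no previously known lower bound for $|{\rm D}f|$. The only non-classical theorem that we quote is the density in energy of Ambrosio, Gigli and Savar\'e \cite{AGS}, which is also used in \cite{IPS}. It says that two standard definitions of $W^{1,2}$ agree, and it involves neither charts nor the PI condition. The last section, which is not needed for Theorem \ref{thm:main}, shows that the same matrix $S$ identifies the fibres of $\TGH$ with the blow-ups of $\X$.

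\bigskip

Our contribution is the short route; the individual ideas have precedents. The norm $a\mapsto\lip(a\cdot\varphi)(x)$ comes from \cite{Cheeger}, and the observation that almost isometric charts make it Euclidean goes back to Cheeger and Colding \cite{CC}. That a Poincar\'e inequality forces a gradient to be closable is a principle due to Semmes for weighted Euclidean spaces and to Franchi, Haj\l asz and Koskela \cite{FHK} for metric spaces; see also \cite{CC}. It is remarked in \cite[Section 3.3]{IPS} that closability is equivalent to the surjectivity of the embedding constructed there. The computation in iii) is the one used to prove the projection theorem in Hilbert spaces.

\section{Preliminaries}

\subsection{Lipschitz Functions on PI Spaces}

Throughout, $(\X,\sfd)$ is a complete separable metric space and $\mm$ is a \emph{doubling} Radon measure on it: for some constant $C$, all balls satisfy $0<\mm(B_{2r}(x))\leq C\mm(B_r(x))<\infty$. The Lebesgue differentiation theorem holds for such measures \cite[Chapter 1]{Heinonen}. Thus almost every point of a Borel set is a density point of it. Moreover, if $w:\X\to\ell^2$ is Borel and locally square integrable, then $\mm$-a.e.\ $x$ is a \emph{Lebesgue point} of $w$, in the sense that
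\[
\lim_{r\downarrow0}\fint_{B_r(x)}|w-w(x)|^2\,\d\mm=0.
\]
(Apply the scalar theorem to $|w-c|^2$, for $c$ in a countable dense subset of $\ell^2$.)

We write $\LIP(\X)$ for the space of real Lipschitz functions, $\Lip(f)$ for the Lipschitz constant of $f$, and
\[
\lip(f)(x):=\limsup_{y\to x}\frac{|f(y)-f(x)|}{\sfd(x,y)},
\]
with value $0$ at isolated points. For each $x$, the map $f\mapsto\lip(f)(x)$ is a seminorm. For each $f$, the function $\lip(f)$ is Borel and is an upper gradient of $f$: its integral along any rectifiable curve bounds the difference of the values of $f$ at the endpoints. We use freely McShane's theorem that a Lipschitz function on a subset extends to one on the whole space.

The doubling space $\X$ is a \emph{PI space} if there are $C>0$ and $\lambda\geq1$ such that
\begin{equation}\label{eq:PI}
\fint_{B_r(x)}|f-f_{B_r(x)}|\,\d\mm\leq Cr\Big(\fint_{B_{\lambda r}(x)}G^2\,\d\mm\Big)^{1/2}
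\end{equation}
for all balls, all continuous $f$ and all upper gradients $G$ of $f$. Here $f_B$ is the mean of $f$ on $B$. We shall only take $f$ Lipschitz and $G=\lip(f)$.

The next lemma collects two standard consequences of doubling.

\begin{lemma}\label{lem:doubling}
Let $f\in\LIP(\X)$ and $x\in\X$.
\begin{itemize}
\item[\rm(i)] If there are constants $c_r$ with $\fint_{B_r(x)}|f-c_r|\,\d\mm=o(r)$ as $r\downarrow0$, then $\lip(f)(x)=0$.
\item[\rm(ii)] If $x\in E$ is a density point of the Borel set $E$, then $\sfd(y,E)=o(\sfd(x,y))$ as $y\to x$, and $\lip(f|_E)(x)=\lip(f)(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $\delta\in(0,1)$. If $\sfd(x,z)\leq r$, then $B_{\delta r}(z)\subset B_{2r}(x)\subset B_{3r}(z)$. Averaging over $B_{\delta r}(z)$ and using the doubling property, we get
\[
|f(z)-c_{2r}|\leq\delta r\,\Lip(f)+C_\delta\fint_{B_{2r}(x)}|f-c_{2r}|\,\d\mm,
\]
with $C_\delta$ independent of $z$ and $r$. Use this with $r=\sfd(x,y)$, once for $z=x$ and once for $z=y$. Letting $y\to x$ gives $\lip(f)(x)\leq2\delta\,\Lip(f)$, and $\delta$ is arbitrary.

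(ii) The function $\sfd(\cdot,E)$ vanishes on $E$ and is at most $r$ on $B_r(x)$. Its mean on $B_r(x)$ is therefore $o(r)$, and (i) gives the first claim. Now choose $y'\in E$ with $\sfd(y,y')=o(\sfd(x,y))$. Then
\[
|f(y)-f(x)|\leq|f(y')-f(x)|+o(\sfd(x,y))\leq\big(\lip(f|_E)(x)+o(1)\big)\,\sfd(x,y).
\]
Thus $\lip(f)(x)\leq\lip(f|_E)(x)$, and the opposite inequality is trivial.
\end{proof}

\subsection{Sobolev Functions}

A \emph{test plan} is a Borel probability measure $\pi$ on $C([0,1],\X)$, concentrated on absolutely continuous curves, such that $\int\!\!\int_0^1|\dot\gamma_t|^2\,\d t\,\d\pi<\infty$ and all time marginals are bounded by a fixed multiple of $\mm$. The space $W^{1,2}(\X)$ consists of those $f\in L^2(\mm)$ for which some non-negative $G\in L^2(\mm)$ satisfies
\[
\int|f(\gamma_1)-f(\gamma_0)|\,\d\pi(\gamma)\leq\int\!\!\int_0^1G(\gamma_t)|\dot\gamma_t|\,\d t\,\d\pi(\gamma)
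\]
for all test plans. The $\mm$-a.e.\ least such $G$ is denoted by $|{\rm D}f|$. Put
\[
\D:=\big\{f\in\LIP(\X)\ :\ f,\ \lip(f)\in L^2(\mm)\big\}.
\]
Then $\D\subset W^{1,2}(\X)$, and $|{\rm D}f|\leq\lip(f)$ for $f\in\D$. The following result says that $W^{1,2}(\X)$ carries the energy obtained by relaxation from $\D$. Part (i) is the usual lower semicontinuity, and part (ii) is the density in energy. Both hold for any Borel measure that is finite on bounded sets.

\begin{theorem}[Ambrosio-Gigli-Savar\'e \cite{AGS}]\label{thm:AGS}
Let $f\in W^{1,2}(\X)$.
\begin{itemize}
\item[\rm(i)] If $f_n\in\D$ and $f_n\to f$ in $L^2(\mm)$, then $\int|{\rm D}f|^2\,\d\mm\leq\liminf_n\int\lip(f_n)^2\,\d\mm$.
\item[\rm(ii)] There are $f_n\in\D$ such that $f_n\to f$ and $\lip(f_n)\to|{\rm D}f|$ in $L^2(\mm)$.
\end{itemize}
\end{theorem}

\subsection{The Abstract Modules}\label{sec:modules}

From the theory of \cite{Gigli} we need only the definitions; see also \cite{GPbook}. An \emph{$L^2$-normed module} is a Banach space that is a module over $L^\infty(\mm)$ and has a pointwise norm $|\cdot|$, with non-negative values in $L^2(\mm)$, such that $\|\omega\|=\big\||\omega|\big\|_{L^2}$ and $|h\omega|=|h||\omega|$ for $h\in L^\infty(\mm)$. An \emph{isometric isomorphism} is an $L^\infty(\mm)$-linear bijection preserving the pointwise norm.

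The \emph{cotangent module} $L^2(T^*\X)$ is an $L^2$-normed module equipped with a linear map $\d:W^{1,2}(\X)\to L^2(T^*\X)$ such that
\begin{itemize}
\item[(a)] $|\d f|=|{\rm D}f|$ $\mm$-a.e.\ for all $f\in W^{1,2}(\X)$,
\item[(b)] the elements $h\,\d f$, with $h\in L^\infty(\mm)$ and $f\in W^{1,2}(\X)$, span a dense subspace.
\end{itemize}
These properties determine it. If $(\mathscr M,\d')$ also has them, then the assignment $\sum_i\chi_{E_i}\d f_i\mapsto\sum_i\chi_{E_i}\d'f_i$, for finite Borel partitions $(E_i)$, extends to an isometric isomorphism onto $\mathscr M$.

The \emph{tangent module} $L^2(T\X)$ consists of the continuous $L^\infty(\mm)$-linear maps $\sfv:L^2(T^*\X)\to L^1(\mm)$. We write $\omega(\sfv)$ for the value of $\sfv$ at $\omega$. The pointwise norm $|\sfv|$ is the essential supremum of the functions $|\omega(\sfv)|$ over all $\omega$ with $|\omega|\leq1$ $\mm$-a.e.

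\section{Gradients on Strongly \texorpdfstring{$\mm$}{m}-Rectifiable Spaces}

In this section we attach a section of $\TGH$ to each Lipschitz function. Neither Sobolev functions nor the Poincar\'e inequality play a role here. We first recall the setting of \cite{GPv1}.

\begin{definition}[Charts and strong rectifiability]
A $k$-dimensional \emph{$L$-chart} is a pair $(U,\varphi)$, where $U\subset\X$ is Borel, $\varphi:U\to\R^k$ is $L$-biLipschitz onto its image and $\varphi_*(\mm|_U)\ll\mathcal L^k$.

The space is \emph{strongly $\mm$-rectifiable} if it has a Borel partition $(A_k)_{k\in\N}$ such that for each $L>1$ there is an \emph{$L$-atlas}. This is a countable family of $L$-charts with disjoint domains covering $\mm$-almost all of $\X$, in which the $k$-dimensional charts have their domains in $A_k$.
\end{definition}

By inner regularity we may take all domains to be compact. We extend each chart map to a Lipschitz map on $\X$ with bounded support, still called $\varphi$, so that its components $\varphi^1,\ldots,\varphi^k$ belong to $\D$. The Lipschitz constant of the extension is irrelevant.

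\begin{definition}[Gromov-Hausdorff tangent module]
Let $\TGH:=\bigsqcup_kA_k\times\R^k$, with the Euclidean norm on each fibre. A \emph{section} is a map $w$ on $\X$ that restricts to a Borel map $A_k\to\R^k$ for each $k$. The sections with $|w|\in L^2(\mm)$, modulo $\mm$-a.e.\ equality, form the $L^2$-normed module $L^2(\TGH)$.
\end{definition}

Thus $L^2(\TGH)$ is the Hilbert space $\bigoplus_kL^2(A_k,\mm;\R^k)$. We regard each $\R^k$ as a subspace of $\ell^2$, so that we can speak of Lebesgue points of sections.

\begin{lemma}[Gradient in a chart]\label{lem:chart}
Let $(U,\varphi)$ be a $k$-dimensional $L$-chart. There is a linear map $\nabla_\varphi:\LIP(\X)\to L^\infty(U,\mm;\R^k)$ such that $\nabla_\varphi(a\cdot\varphi)=a$ for $a\in\R^k$ and, for every $f\in\LIP(\X)$,
\begin{equation}\label{eq:chart}
L^{-1}|\nabla_\varphi f|\leq\lip(f)\leq L\,|\nabla_\varphi f|\qquad\mm\text{-a.e.\ in }U.
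\end{equation}
\end{lemma}

\begin{proof}
Choose $F\in\LIP(\R^k)$ with $f=F\circ\varphi$ on $U$, and let $\nabla_\varphi f(x)$ be the Euclidean gradient of $F$ at $\varphi(x)$. By Rademacher's theorem and $\varphi_*(\mm|_U)\ll\mathcal L^k$, for $\mm$-a.e.\ $x\in U$ the function $F$ is differentiable at $\varphi(x)$, and $x$ and $\varphi(x)$ are density points of $U$ and $\varphi(U)$ respectively. At such points Lemma \ref{lem:doubling}(ii), used in $\X$ and in $\R^k$, gives
\[
\lip(f)(x)=\lip(f|_U)(x),\qquad|\nabla_\varphi f(x)|=\lip(F|_{\varphi(U)})(\varphi(x)).
\]
Since $\varphi$ is $L$-biLipschitz on $U$, \eqref{eq:chart} follows. The case $f=0$ of \eqref{eq:chart} shows that the choice of $F$ does not matter. Hence $\nabla_\varphi$ is linear, and the choice $F(z)=a\cdot z$ gives $\nabla_\varphi(a\cdot\varphi)=a$.
\end{proof}

From now on $\X$ is strongly $\mm$-rectifiable, and $\mathscr A$ is one fixed $L$-atlas, for any $L>1$. The better atlases serve to show that a matrix removes the factor $L$ from \eqref{eq:chart}.

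\begin{proposition}[Normalised gradient]\label{prop:gradient}
For each $k$-dimensional chart $(U,\varphi)\in\mathscr A$ there is a Borel field $S$ of symmetric positive definite $k\times k$ matrices on $U$ such that, for $\mm$-a.e.\ $x\in U$,
\begin{equation}\label{eq:S}
|S(x)a|=\lip(a\cdot\varphi)(x)\qquad\text{for all }a\in\R^k.
\end{equation}
For $f\in\LIP(\X)$, define a section of $\TGH$ by setting $\nabla f:=S\,\nabla_\varphi f$ on each $U$. Then $\nabla$ is linear and
\begin{equation}\label{eq:norm}
|\nabla f|=\lip(f)\qquad\mm\text{-a.e.\ in }\X.
\end{equation}
\end{proposition}

\begin{proof}
Put $N_x(a):=\lip(a\cdot\varphi)(x)$. This is a seminorm in $a$, hence continuous in $a$, and it is Borel in $x$. For each $n\geq1$ take any $L_n$-atlas, where $L_n:=1+1/n$. Almost every $x\in U$ lies in the domain of one of its charts, say $\psi$; let $T_n(x)$ be the matrix with columns $\nabla_\psi\varphi^1(x),\ldots,\nabla_\psi\varphi^k(x)$. Apply \eqref{eq:chart} to $a\cdot\varphi$ in the charts $\varphi$ and $\psi$. Outside a single null set we obtain
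\[
L^{-1}|a|\leq N_x(a),\qquad L_n^{-1}|T_n(x)a|\leq N_x(a)\leq L_n|T_n(x)a|
\]
for all $n$ and all $a\in\Q^k$, and so for all $a\in\R^k$. Thus $N_x^2$ is a pointwise limit of quadratic forms. It is therefore a quadratic form, and it is positive definite. Its matrix is Borel in $x$ by polarisation, and we let $S(x)$ be the positive square root of that matrix. This gives \eqref{eq:S}.

Linearity of $\nabla$ is clear. Given $f$, apply \eqref{eq:chart} to $f-a\cdot\varphi$. For $\mm$-a.e.\ $x\in U$ we get
\begin{equation}\label{eq:taylor}
\big|\lip(f)(x)-N_x(a)\big|\leq\lip(f-a\cdot\varphi)(x)\leq L\,|\nabla_\varphi f(x)-a|
\end{equation}
for all rational $a$, and so for all $a$. The choice $a=\nabla_\varphi f(x)$ proves \eqref{eq:norm}.
\end{proof}

Note that on $U$ the vectors $\nabla\varphi^1,\ldots,\nabla\varphi^k$ are the columns of $S$. In particular they form a basis of $\R^k$.

\section{The Isomorphism between \texorpdfstring{$L^2(T\X)$ and $L^2(\TGH)$}{the Two Modules}}

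We now extend $\nabla$ to Sobolev functions. The Poincar\'e inequality is used only in the next proposition.

\begin{proposition}[Closability]\label{prop:closable}
Assume that $\X$ is also a PI space. If $f_n\in\D$, $f_n\to0$ in $L^2(\mm)$ and $\nabla f_n\to w$ in $L^2(\TGH)$, then $w=0$.
\end{proposition}

\begin{proof}
Let $g\in\LIP(\X)$. Apply \eqref{eq:PI} to $g-f_n$, recall that $\lip(g-f_n)=|\nabla g-\nabla f_n|$ $\mm$-a.e., and let $n\to\infty$. For every $g$ and every ball we obtain
\begin{equation}\label{eq:shifted}
\fint_{B_r(x)}|g-g_{B_r(x)}|\,\d\mm\leq Cr\Big(\fint_{B_{\lambda r}(x)}|\nabla g-w|^2\,\d\mm\Big)^{1/2}.
\end{equation}
Let $(U,\varphi)\in\mathscr A$. Almost every $x\in U$ satisfies \eqref{eq:S} and is a Lebesgue point of $w,\nabla\varphi^1,\ldots,\nabla\varphi^k$. Fix such an $x$ and choose
\[
g:=a\cdot\varphi,\qquad\text{where }a:=S(x)^{-1}w(x).
\]
The section $\nabla g-w=\sum_ja_j\nabla\varphi^j-w$ has a Lebesgue point at $x$ and vanishes there. So the right-hand side of \eqref{eq:shifted} is $o(r)$, and Lemma \ref{lem:doubling}(i) yields
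\[
0=\lip(g)(x)=|S(x)a|=|w(x)|.\qedhere
\]
\end{proof}

\begin{theorem}[Equivalence of the tangent modules]\label{thm:main}
For every strongly $\mm$-rectifiable PI space $(\X,\sfd,\mm)$ there is an isometric isomorphism of modules $\mathscr I:L^2(T\X)\to L^2(\TGH)$. In particular, $|\mathscr I(\sfv)|=|\sfv|$ $\mm$-a.e.\ for all $\sfv\in L^2(T\X)$. Given an atlas $\mathscr A$, one such isomorphism is
\begin{equation}\label{eq:formula}
\mathscr I(\sfv)=S^{-1}\big(\d\varphi^1(\sfv),\ldots,\d\varphi^k(\sfv)\big)\qquad\mm\text{-a.e.\ in }U,\quad\text{for each }(U,\varphi)\in\mathscr A.
\end{equation}
\end{theorem}

\begin{proof}
Put $H:=L^2(\TGH)$. By Proposition \ref{prop:closable}, the closure of $\{(f,\nabla f):f\in\D\}$ in $L^2(\mm)\times H$ is the graph of a linear operator, which we still call $\nabla$. We claim that its domain contains $W^{1,2}(\X)$ and that $(H,\nabla)$ has properties (a) and (b) of Section \ref{sec:modules}.

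Let $f\in W^{1,2}(\X)$, put $e:=\int|{\rm D}f|^2\,\d\mm$ and take $f_n$ as in Theorem \ref{thm:AGS}(ii). The parallelogram law and \eqref{eq:norm} give
\[
\|\nabla f_n-\nabla f_m\|_H^2=2\int\lip(f_n)^2\,\d\mm+2\int\lip(f_m)^2\,\d\mm-4\int\lip\Big(\frac{f_n+f_m}2\Big)^2\d\mm.
\]
As $n,m\to\infty$, the first two integrals tend to $e$, and the lower limit of the third is at least $e$ by Theorem \ref{thm:AGS}(i). Hence $(\nabla f_n)$ is a Cauchy sequence in $H$. So $f$ is in the domain of $\nabla$, and $|\nabla f|=\lim_n\lip(f_n)=|{\rm D}f|$ in $L^2(\mm)$. This is (a).

Suppose that $w\in H$ is orthogonal to all the elements $h\nabla f$. Then $w\cdot\nabla\varphi^j=0$ $\mm$-a.e., for every $(U,\varphi)\in\mathscr A$ and every $j$. Since the $\nabla\varphi^j$ form a basis on $U$, we get $w=0$. This is (b).

It follows that we can identify $(L^2(T^*\X),\d)$ with $(H,\nabla)$, and it remains to take duals. For $\sfv\in L^2(T\X)$, let $\mathscr I(\sfv)\in H$ be the Riesz representative of the functional $\omega\mapsto\int\omega(\sfv)\,\d\mm$. Replacing $\omega$ by $h\omega$, with $h\in L^\infty(\mm)$ arbitrary, we see that
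\begin{equation}\label{eq:pairing}
\omega(\sfv)=\omega\cdot\mathscr I(\sfv)\qquad\mm\text{-a.e., for every }\omega\in H.
\end{equation}
Conversely, each $w\in H$ defines an element $\omega\mapsto\omega\cdot w$ of $L^2(T\X)$. Thus $\mathscr I$ is an $L^\infty(\mm)$-linear bijection. If $w=\mathscr I(\sfv)$, then $|\sfv|\leq|w|$ by \eqref{eq:pairing}, and testing with $\omega=\chi_{B\cap\{w\neq0\}}\,w/|w|$ for balls $B$ gives equality. Finally, \eqref{eq:pairing} with $\omega=\nabla\varphi^j$ and the symmetry of $S$ give \eqref{eq:formula}.
\end{proof}

\begin{remark}
The proof shows that $|{\rm D}f|=|\nabla f|=\lip(f)$ for $f\in\D$. It also shows that $\D$ is dense in norm in $W^{1,2}(\X)$, because $|{\rm D}(f-f_n)|=|\nabla f-\nabla f_n|\to0$ in $L^2(\mm)$. For the present class of spaces, these are the two results quoted in \cite{GPv1} from \cite{Cheeger} and \cite{ACD}. A reader who grants them can skip Proposition \ref{prop:closable} and the parallelogram computation, since $\nabla$ then extends to $W^{1,2}(\X)$ by continuity.\fr
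\end{remark}

\section{The Fibres of \texorpdfstring{$\TGH$}{the Bundle} as Blow-ups}

The name of $\TGH$ is justified in \cite[Section 6]{GPv1}, where its fibres are obtained, measurably in the base point, as limits of rescalings of $\X$. For completeness we derive this from the matrix $S$ as well. A related statement for doubling rectifiable spaces with general norms is \cite[Proposition 3.2]{LPR}.

For a $k$-dimensional chart $(U,\varphi)\in\mathscr A$, define
\[
u_x(y):=S(x)^{-1}\big(\varphi(y)-\varphi(x)\big)\in\R^k\qquad\text{for }x\in U,\ y\in\X.
\]
This map is Borel in $(x,y)$, and $u_x(x)=0$.

\begin{theorem}[Blow-ups]
Let $\X$ be doubling and strongly $\mm$-rectifiable, and let $(U,\varphi)\in\mathscr A$ have dimension $k$. For $\mm$-a.e.\ $x\in U$ we have, as $r\downarrow0$,
\begin{align}
\sup_{y,z\in B_r(x)}\big||u_x(y)-u_x(z)|-\sfd(y,z)\big|&=o(r),\label{eq:iso}\\
\sup_{\xi\in\R^k,\ |\xi|<r}{\rm dist}\big(\xi,u_x(B_r(x))\big)&=o(r).\label{eq:onto}
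\end{align}
Thus the maps $u_x/r$ realise the pointed Gromov-Hausdorff convergence of $(\X,\sfd/r,x)$ to $(\R^k,0)$. Moreover, each $f\in\LIP(\X)$ satisfies, for $\mm$-a.e.\ $x\in U$,
\begin{equation}\label{eq:blow}
f(y)=f(x)+\nabla f(x)\cdot u_x(y)+o(\sfd(x,y))\qquad\text{as }y\to x.
\end{equation}
\end{theorem}

\begin{proof}
For $a=\nabla_\varphi f(x)$, inequality \eqref{eq:taylor} gives $\lip(f-a\cdot\varphi)(x)=0$. Since $S(x)$ is symmetric, this is \eqref{eq:blow}.

Let $(V,\psi)$ be a $k$-dimensional chart of an $L_n$-atlas, where $L_n=1+1/n$. The following holds for $\mm$-a.e.\ $x\in U\cap V$. Let $M$ be the square matrix with rows $\nabla\psi^j(x)$. By \eqref{eq:norm} and \eqref{eq:chart}, the number $|M^ta|=\lip(a\cdot\psi)(x)$ lies between $L_n^{-1}|a|$ and $L_n|a|$ for all $a\in\Q^k$. Hence $\|M\|,\|M^{-1}\|\leq L_n$, and \eqref{eq:blow} applied to the components of $\psi$ gives
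\[
u_x(y)=M^{-1}\big(\psi(y)-\psi(x)\big)+o(\sfd(x,y)).
\]
The map $M^{-1}\psi$ is Lipschitz on $\X$ and $L_n^2$-biLipschitz on $V$. By Lemma \ref{lem:doubling}(ii), all points of $B_r(x)$ are within $o(r)$ of $V$. So the supremum in \eqref{eq:iso} is at most $2(L_n^2-1)r+o(r)$. Almost every $x\in U$ has such a chart for every $n$, and \eqref{eq:iso} follows.

For $\mm$-a.e.\ $x\in U$, the point $\varphi(x)$ is a density point of $\varphi(U)$. Lemma \ref{lem:doubling}(ii) in $\R^k$ then provides points $y_\xi\in U$ with $u_x(y_\xi)=\xi+o(|\xi|)$ as $\xi\to0$. As $\varphi$ is biLipschitz on $U$, we have $\sfd(x,y_\xi)=O(|\xi|)$, and \eqref{eq:iso} improves this to $\sfd(x,y_\xi)=|\xi|+o(|\xi|)$. Fix $\delta\in(0,1)$. For $r$ small and all $|\xi|<r$, the point $y_{(1-\delta)\xi}$ therefore lies in $B_r(x)$, and its image under $u_x$ is within $2\delta r$ of $\xi$. This proves \eqref{eq:onto}.
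\end{proof}

\begin{remark}
On a PI space, \eqref{eq:pairing} and \eqref{eq:blow} give $\mathscr I$ a geometric meaning. For $f\in\D$ and $\mm$-a.e.\ $x$, the abstract derivative $\d f(\sfv)(x)$ is the value of the blow-up of $f$ at $x$ on the vector $\mathscr I(\sfv)(x)$.\fr
\end{remark}

\end{document}
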